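\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\def\dd{\mathinner{.\,.}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\cnt}{cnt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title{Rectangular Pattern Matching in Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study how to index a two-dimensional text of size $n$ so that the $k$ occurrences of a rectangular pattern of size $m$ can be reported quickly. For square patterns, $\Oh(n)$ space and $\Oh(m+k)$ time suffice [Giancarlo, SICOMP 1995]. For arbitrary rectangles, the best known index takes $\Oh(n\log n)$ space and $\Oh(m+k\log^{\varepsilon}n)$ time [Gawrychowski and G\'orkiewicz, ESA 2025]. We improve both bounds at once, to $\Oh(n)$ space and $\Oh(m+k\log\log\log n)$ time. The same construction gives the optimal query time $\Oh(m+k)$ in $\Oh(n\log^{\varepsilon}n)$ space, for any constant $\varepsilon>0$. We also show that, on a pointer machine, query time $\Oh(m+k)$ requires $\Omega(n\log n/\log\log n)$ space.
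\end{abstract}

\section{Introduction}

A text index is a data structure that lists the occurrences of a query pattern in a fixed text. For ordinary strings, the suffix tree~\cite{Weiner} is asymptotically optimal: it takes linear space, and its query time is linear in the length of the pattern plus the number of occurrences.

We are concerned with two-dimensional strings, that is, arrays of characters. The text $T$ has $H$ rows and $W$ columns, the pattern $P$ has $h$ rows and $w$ columns, and their sizes are $n=HW$ and $m=hw$. The number of occurrences is denoted by $k$. Searching for a single such pattern has been understood since the work of Bird~\cite{Bird} and Baker~\cite{Baker}, but indexing has turned out to be harder.

Giancarlo~\cite{Gia95} extended the suffix tree to square patterns, with $\Oh(n)$ space and, for a constant alphabet, $\Oh(m+k)$ query time. For general rectangles he gave an index of size $\Oh(n\min\{H,W\})$ and a matching lower bound for a class of trie-like structures~\cite{Gia93}. Gawrychowski and G\'orkiewicz~\cite{GG} recently showed that this bound can be bypassed. They build, for each width $w$, a range reporting structure~\cite{CLP} on $\Oh(n/w)$ regularly spaced cuts of the text, and obtain $\Oh(n\log n)$ space and $\Oh(m+k\log^{\varepsilon}n)$ time. Substituting the range reporting structure of~\cite{ABR} in their index gives $\Oh(m+k)$ time in $\Oh(n\log^{1+\varepsilon}n)$ space. We are not aware of any better bounds.

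\paragraph{Our contribution.}
We remove the logarithmic factor from the space and, at the same time, reduce the cost of reporting an occurrence.

\begin{theorem}\label{thm:main}
For a two-dimensional text of size $n$ and any $\tau\ge 2$, there is an $\Oh(n\tau)$-space data structure that reports all $k$ occurrences of a rectangular pattern of size $m$ in $\Oh(m+k\cdot t(m))$ time, where
\[
t(m)=\log\bigl(2+\log_\tau\min\{m,\log n\}\bigr).
\]
In particular, we can achieve
\begin{itemize}
\item $\Oh(n)$ space and $\Oh(m+k\log\log\log n)$ query time, or
\item $\Oh(n\log^{\varepsilon}n)$ space and $\Oh(m+k)$ query time, for any constant $\varepsilon>0$.
\end{itemize}
\end{theorem}

\noindent The query algorithm is deterministic, the bounds hold in the worst case, and they do not depend on the alphabet. One would like to have $\Oh(n)$ space and $\Oh(m+k)$ time simultaneously. We do not settle whether this is possible in the word RAM, but we rule it out in the pointer machine model (defined in Section~\ref{sec:lower}).

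\begin{theorem}\label{thm:lower}
For infinitely many $n$, there is a text of size $n$ for which every pointer machine index with query time $\Oh(m+\alpha k)$, where $\alpha\ge1$, has size $\Omega\bigl(n\log n/(2^{\Oh(\alpha)}\log\log n)\bigr)$.
\end{theorem}

\noindent Our index can be built in expected polynomial time. In this respect it is weaker than the index of~\cite{GG}, which can be built in $\tilde{\Oh}(n)$ time.

The main idea is to charge the space to the information in the text. We give each fragment of a row or column a \emph{weight}, which bounds the drop in the logarithm of the number of occurrences when a rectangle is extended by this fragment. The number of occurrences of a growing rectangle can be halved only $\log n$ times. As a result, the relevant weights sum to $\Oh(n\log n)$ over \emph{all} widths together, and we spend a number of bits proportional to this sum. This leaves no room for storing text positions explicitly. Instead, we recover the position of a rectangle by rounding it to coarser and coarser grids. Coarsening in two dimensions saves polynomially more than it costs, so the grid spacing can grow doubly exponentially.

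Several ingredients come from earlier work. Treating tall patterns width by width, and cutting the text so that every occurrence contains a cut, follows~\cite{GG}. Recovering a position through a sequence of short pointers is the principle behind compressed suffix arrays~\cite{GV} and ball inheritance~\cite{CLP}. Deriving occurrences from copies elsewhere in the text comes from Lempel--Ziv indexing~\cite{KU} and relative Lempel--Ziv compression~\cite{KPZ}. Separating frequent from rare patterns is a common device; see~\cite{Bals} for a recent use. The lower bound applies the method of Chazelle~\cite{Chazelle}, which was used for other string problems in~\cite{AN}.

\paragraph{Computational model.}
Except in Section~\ref{sec:lower}, we work in the word RAM with $\Theta(\log n)$-bit words and constant-time arithmetic, and a character occupies one word. Space is counted in words unless we say bits. Logarithms are binary by default, and $n\geq 4$.

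\section{Preliminaries}

\paragraph{Two-dimensional strings.}
Rows are numbered from the top, and $P[i\dd j]$ consists of rows $i,\dots,j$ of $P$. A \emph{rectangle} is a set of cells given by four \emph{sides}: its first and last row and its first and last column. Its \emph{position} is its top-left cell, and its \emph{content} is the array of characters in it. A \emph{strip} of width $w$ consists of $w$ consecutive columns of $T$.

\paragraph{Counts and ranks.}
We extend $T$ to the whole plane by filling the outside with pairwise distinct new characters. We write $\cnt(S)$ for the number of occurrences of an array $S$, and $\cnt(R)$ for the number of occurrences of the content of a rectangle $R$. Thus $\cnt(R)=1$ if $R$ is not inside $T$, and $R\subseteq R'$ implies $\cnt(R)\ge\cnt(R')$. The \emph{rank} of $R$ is its index, in row-major order, among the occurrences of its content. It is at most $\cnt(R)$, and together with the content it determines $R$.

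\paragraph{Names.}
We compare contents using Karp--Rabin fingerprints~\cite{KR}.

\begin{lemma}\label{lem:names}
We can assign to every array a \emph{name} of $\Oh(\log n)$ bits so that rectangles inside $T$ with different contents have different names. With $\Oh(n)$ space, and after $\Oh(m)$-time preprocessing of $P$, the name of any rectangle of $T$ or $P$ can be computed in constant time.
\end{lemma}
\begin{proof}
Let $p$ be a prime with $\Oh(\log n)$ bits that exceeds $n^6$ and all characters of $T$. The name of $S$ consists of its dimensions and the value $\sum_{i,j}S[i][j]\,x^iy^j \bmod p$. For random nonzero $x,y$, two different contents collide with probability at most $2n/(p-1)$. There are at most $n^4$ pairs of rectangles, so we can fix $x,y$ with no collisions. A name is computed from two-dimensional prefix sums and a table of the powers of $x$, $y$ and their inverses.
\end{proof}

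\noindent If $P$ occurs in $T$, then all comparisons of names of rectangles of $P$ and $T$ are exact.

\paragraph{Tools.}
We use the following standard structures. Keys have $\Oh(\log n)$ bits.
\begin{itemize}
\item A dictionary on $N$ keys takes $\Oh(N)$ words and has constant query time~\cite{FKS}.
\item A compacted trie on $N$ strings, whose characters can be accessed in constant time, takes $\Oh(N)$ words. It lists the strings that begin with a query string of length $m$ in $\Oh(m)$ time plus constant time per string (see~\cite{GG}).
\item A bijection from $N$ keys to $\{1,\dots,N\}$ can be stored in $\Oh(N+\log n)$ bits and evaluated in constant time~\cite{HT}.
\item A sequence of nonempty \emph{records}, of $\Oh(\log n)$ bits each and $V$ bits in total, can be stored in $\Oh(V+\log n)$ bits with constant-time access. For this we mark their beginnings in a bit vector that supports select~\cite{Clark}.
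\item Range maximum queries on an array of length $N$ take constant time with $\Oh(N+\log n)$ additional bits~\cite{FH}. By the usual recursion~\cite{Muthu}, we can then list the entries of a subarray that exceed a threshold in constant time plus constant time per entry.
\end{itemize}

\begin{lemma}\label{lem:dict}
Let each key of a set $S$ have a record, and let the records have $V$ bits in total. Using $\Oh(V+\log n)$ bits, we can return the record of a given key of $S$ in constant time. For any $U\supseteq S$ and $M\ge2$, using $\Oh(|S|\log M+(1+|U|/M^3)\log n)$ more bits, we can also recognise the keys of $U\setminus S$ in constant time.
\end{lemma}
\begin{proof}
Store the records in the order given by the bijection. For the second part, add to each record the image of its key under a universal hash function with range $M^3$. A key of $U\setminus S$ matches the image in the record to which it is sent with probability $\Oh(1/M^3)$. Fix a function for which this happens to $\Oh(|U|/M^3)$ keys, and keep these keys in an ordinary dictionary.
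\end{proof}

\section{Two-Dimensional Index Construction}

In this section we derive Theorem~\ref{thm:main} from two lemmas that are proved later. We describe the index for \emph{tall} patterns, meaning $h\ge w$. A second copy, built for the transposed text, takes care of the others. We assume $h\le H$ and $w\le W$, as otherwise there are no occurrences.

\paragraph{Classes.}
A \emph{class} is a pair $(A,B)$ of powers of two with $A\ge B\ge2$, $A\le 2H$ and $B\le 2W$. A tall pattern or rectangle belongs to the class with $A/2\le h<A$ and $B/2\le w<B$. When the class is clear from the context, we write
\[
M=AB \qquad\text{and}\qquad r=A/B.
\]
Note that $m<M\le4m$ and $B\le\sqrt M$. We often use the fact that, for any constant $\delta>0$, the sum of $(\log M)/M^{\delta}$ over all classes is $\Oh(1)$.

\begin{restatablelemmaone}
\end{restatablelemmaone}
\begin{lemma}\label{lem:frequent}
There is an $\Oh(n\tau)$-space structure that, given a tall pattern $P$ of class $(A,B)$, lists distinct occurrences of $P$ in $\Oh(m)$ time plus $\Oh(t(m))$ time per listed occurrence. If $\cnt(P)\ge B^{1.4}$, then it lists all of them.
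\end{lemma}

\begin{lemma}\label{lem:rare}
There is an $\Oh(n\tau)$-space structure that, given a tall pattern $P$ of class $(A,B)$ with $A\ge8$ and $1\le\cnt(P)<M^{0.7}$, returns in $\Oh(m)$ time one of the following:
\begin{itemize}
\item fewer than $M^{0.9}$ distinct positions that include all occurrences of $P$;
\item a rectangle $Q$ of $P$ that has size at most $m/2$ and satisfies $\cnt(Q)<M^{0.9}$.
\end{itemize}
\end{lemma}

\paragraph{Answering a query.}
Patterns with $A\le4$ have $\Oh(1)$ possible shapes. For them we store a dictionary from names to lists of occurrences, which takes $\Oh(n)$ space, and we check one listed occurrence directly.

Any other query has two phases. The first phase runs Lemma~\ref{lem:frequent}. If it lists at least $M^{0.7}\ge B^{1.4}$ occurrences, then the list is complete and we stop. Otherwise $\cnt(P)<M^{0.7}$, because a pattern with more occurrences would have been listed in full. We then discard the list and start the second phase.

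Suppose for now that $P$ occurs in $T$. The second phase runs Lemma~\ref{lem:rare}. If we obtain a rectangle $Q$, we find all its occurrences recursively, and each of them gives one candidate position of $P$. In either case we have fewer than $M^{0.9}$ candidates, and we keep those at which the name equals the name of $P$. The first phase of the recursive call takes $\Oh(m+M^{0.9}\log M)=\Oh(m)$ time. As the size of the pattern halves in each call, the whole second phase takes $\Oh(m)$ time.

If $P$ does not occur, the second phase may misbehave. We therefore abandon it, and report nothing, if it exceeds its time bound or makes an invalid access. All candidates that it keeps have the same name, and so the same content. We compare one of them with $P$ character by character before reporting them. This proves Theorem~\ref{thm:main}.

\section{Weights of Rows and Columns}\label{sec:weights}

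A \emph{row segment} is a rectangle of height one. For a row segment $e$ and $a>0$, let
\[
\omega_a(e)=\max_R\ \log\frac{\cnt(R)}{\cnt(R\cup e)},
\]
where $R$ ranges over the rectangles of height at least $a$ that have the same columns as $e$ and lie directly above or directly below it. For column segments, $\omega_a$ is defined symmetrically. In class $(A,B)$, the \emph{weight} of a row segment is $\omega_{A/8}$, and the weight of a column segment is $\omega_{B/8}$.

If we add rows one at a time to a rectangle of height at least $A/8$, then $\log\cnt$ drops by at most the total weight of the added rows. The same holds for adding columns to a rectangle of width at least $B/8$.

Let $\Phi(h,w)$ be the sum of $\log\cnt(R)$ over all $h\times w$ rectangles $R$ in the plane. Only rectangles inside $T$ contribute, so $0\le\Phi\le n\log n$. Also, $\Phi$ is non-increasing in both arguments. We define the \emph{budget} of a class as
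\[
E(A,B)=\Phi(\lceil A/16\rceil,\lceil B/16\rceil)-\Phi(2A,2B).
\]

\begin{lemma}\label{lem:weights}
In class $(A,B)$, the row segments with lengths in $[B/8,2B]$ have total weight $\Oh(E(A,B)/r)$, and the column segments with lengths in $[A/8,2A]$ have total weight $\Oh(E(A,B)\cdot r)$. Moreover, summing over all classes,
\begin{equation}\label{eq:budget}
\sum_{(A,B)}E(A,B)/\sqrt r=\Oh(n\log n).
\end{equation}
\end{lemma}

To handle the maximum in the definition of a weight, we need a variant of Chung's maximal inequality~\cite{Chung}. It is important for us that there is no additive loss per element, so we give a proof.

\begin{lemma}\label{lem:maximal}
Let $X$ be a finite set of coloured elements, and let $\mathcal P_0=\{X\},\mathcal P_1,\dots$ be partitions of $X$, each refining the previous one. If $x$ lies in the part $C$ of $\mathcal P_j$, and $c$ elements of $C$ have the colour of $x$, let $I_j(x)=\log(|C|/c)$. Then $\sum_x\max_jI_j(x)\le4\sum_xI_0(x)$.
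\end{lemma}
\begin{proof}
Let $N=|X|$. Fix a colour with $q$ elements and let $q'=N-q$. We may assume $q'>0$, as otherwise both sides are zero. For $\lambda>0$, consider the elements of this colour with $\max_jI_j(x)>\lambda$, and for each of them take the first part in which the inequality holds. Any two of these parts are equal or disjoint. If such a part has $c$ elements of our colour, then it has more than $(2^\lambda-1)c$ other elements. Hence at most $\min\{q,q'/(2^\lambda-1)\}$ elements are considered, and the colour contributes at most
\[
\int_0^\infty\min\Bigl\{q,\frac{q'}{2^\lambda-1}\Bigr\}\,d\lambda=q\log\frac Nq+q'\log\frac N{q'}
\]
to the left-hand side. The first terms sum to $\sum_xI_0(x)$. If $q\le N/2$, then the second term is at most $q\log \mathrm{e}\le2q\log(N/q)$. At most one colour has $q>N/2$. Its second term is at most $\sum_xI_0(x)$, because each of the $q'$ other elements has $I_0(x)\ge\log(N/q')$.
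\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
Fix integers $a,w\ge1$. For each content of shape $a\times w$, apply Lemma~\ref{lem:maximal} to the set of its occurrences. The colour of an occurrence is the content of the row segment directly above it, and $\mathcal P_j$ groups the occurrences by the content of the next $j$ rows below. Then $I_j=\log(\cnt(R)/\cnt(R\cup e))$, where $e$ is the segment above and $R$ is the occurrence extended downwards by $j$ rows. Over all contents, the values $I_0$ sum to $\Phi(a,w)-\Phi(a+1,w)$. Repeating this upside down, we get
\[
\sum_{e\text{ of length }w}\omega_a(e)\le8\bigl(\Phi(a,w)-\Phi(a+1,w)\bigr).
\]
The left-hand side is non-increasing in $a$. We may thus average the right-hand side over the heights $\lceil a/2\rceil,\dots,a$, which gives the bound $\frac{16}{a}\bigl(\Phi(\lceil a/2\rceil,w)-\Phi(a+1,w)\bigr)$. For $a=\lceil A/8\rceil$ and $w\in[B/8,2B]$ this is $\Oh(E(A,B)/A)$, and there are $\Oh(B)$ such lengths. Symmetrically, each of the $\Oh(A)$ lengths of column segments contributes $\Oh(E(A,B)/B)$.

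Finally, for a fixed $r$, the sum $\sum_BE(rB,B)$ telescopes to at most $5n\log n$. Since $r$ ranges over powers of two, \eqref{eq:budget} follows.
\end{proof}

\section{Locating a Rectangle from Its Rank}\label{sec:locate}

Both parts of the index refer to rectangles of $T$ whose contents are known at query time. The next lemma allows them to store ranks instead of positions.

\begin{lemma}\label{lem:locate}
Fix a class $(A,B)$. Let $\F$ be a family of rectangles inside $T$, none containing another, with heights in $[A/4,A)$ and widths in $[B/2,B)$. Suppose that each of them has count at most $M$ after adding one row at the bottom. Then there is a structure of
\[
\Oh\bigl(|\F|\log M+\tau E(A,B)/\sqrt r+(n\log n)/M\bigr)
\]
bits that finds the position of any $R\in\F$ in $\Oh(t(B))$ time, given the dimensions and the rank of $R$, and constant-time access to the names of the rectangles of its content.
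\end{lemma}

\noindent By~\eqref{eq:budget}, the last two terms sum to $\Oh(\tau n\log n)$ bits over all classes. The rest of this section proves the lemma. We abbreviate $E=E(A,B)$.

\paragraph{Grids.}
Level $j$ has vertical spacing $y_j$ and horizontal spacing $x_j=\max\{1,y_j/r\}$. Let $\rho_j$ be the least power of two that is at least $(\tau rx_j)^{1/6}$, and put
\[
y_0=1,\qquad y_{j+1}=\min\bigl\{\rho_jy_j,\ \max\{1,A/16\}\bigr\}.
\]
The last level is the first $J$ with $y_J=\max\{1,A/16\}$, and so $x_J=\max\{1,B/16\}$. All spacings are powers of two, and they grow by a factor of at most $\rho_j$ from level $j$ to level $j+1$.

Since $\rho_j\ge\max\{2,r^{1/6}\}$, only $\Oh(1)$ levels have $x_j=1$. On the other levels $x_j$ is strictly increasing and, except possibly in the last step, $\tau x_{j+1}\ge(\tau x_j)^{7/6}$. Therefore $\sum_jx_j^{-1/2}=\Oh(1)$, and only $\Oh(t(B))$ levels have $x_j<\log n$.

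Choose four independent, uniformly random offsets: modulo $y_J$ for the top and bottom sides, and modulo $x_J$ for the left and right sides. A rectangle is \emph{$j$-aligned} if each side is congruent to its offset modulo the corresponding spacing of level $j$. The \emph{$j$-core} of a rectangle is the largest $j$-aligned rectangle inside it. The $j$-core of a member of $\F$ has height at least $A/8$ and width at least $B/8$. The grids are nested, so the $(j+1)$-core of the $j$-core is the $(j+1)$-core.

\paragraph{A forest of rectangles.}
Call a family \emph{thin} if no two of its members agree in three sides. Rectangles that agree in three sides are nested, so $\F_0=\F$ is thin. Given $\F_j$, we build a thin family $\F_{j+1}$ by processing the rectangles $R\in\F_j$ in non-decreasing order of the area of their $(j+1)$-cores. If the core of $R$ agrees in at least three sides with some $Z$ that is already in $\F_{j+1}$, then one such $Z$ becomes the \emph{parent} of $R$. Otherwise, we add the core to $\F_{j+1}$ and make it the parent. This gives a forest whose nodes on level $j$ are the members of $\F_j$. It has the following properties.
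\begin{enumerate}
\item The parent of $R$ is contained in $R$. Indeed, it is nested with the core of $R$, and its area is not larger.
\item Every member of $\F_j$ is the $j$-core of a member of $\F$, by induction on $j$.
\item Every $Z\in\F_{j+1}$ has at most $4\rho_j^3$ children. There are four ways to choose the three sides in which the core of a child agrees with $Z$, and at most $\rho_j$ ways to choose each of these sides of the child. They determine the child, because $\F_j$ is thin.
\end{enumerate}

Let $\Delta(Z)=\max\{0,\log(\cnt(Z)/M)\}$ and $D_j=\sum_{Z\in\F_j}\Delta(Z)$. We claim that
\begin{equation}\label{eq:excess}
\mathbb E[D_j]=\Oh\bigl(E/(rx_j^2)\bigr).
\end{equation}
Enlarge $Z\in\F_j$ by adding $y_j$ rows above and below, and then $x_j-1$ columns on the left and on the right. By property~2, the result contains a member of $\F$ together with the row below it, so its count is at most $M$. Hence $\Delta(Z)$ is at most the total weight of the added segments. Their lengths are in the ranges covered by Lemma~\ref{lem:weights}.

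A row segment added above $Z$ determines the left and right sides of $Z$. It also determines the top side, which is the only aligned one among the next $y_j$ rows. Since $\F_j$ is thin, the segment is added above at most one member. The same argument applies to the other three directions, so every segment is used at most twice.

A segment can be used only if both of its ends are aligned. For a fixed row segment this has probability $x_j^{-2}$, so by Lemma~\ref{lem:weights} the rows contribute $\Oh(E/(rx_j^2))$ in expectation. Columns are added only if $x_j>1$, in which case $y_j=rx_j$. They contribute $\Oh(Er/y_j^2)=\Oh(E/(rx_j^2))$. This proves~\eqref{eq:excess}.

\paragraph{Preprocessing.}
A node is \emph{marked} if it is on level $0$ or $J$, or if its parent has count greater than $M^2$. Every marked node has a record. If the node is on level $j$, where $j=J$ or $x_j\ge\log n$, then the record is its position. Otherwise, the record describes the nearest marked proper ancestor $Z$. It gives the level of $Z$, the offsets of the sides of $Z$ relative to the node, and the rank of $Z$, in $\Oh(\log M+\log\cnt(Z))$ bits. We store the records using the first part of Lemma~\ref{lem:dict}. The key of a node consists of its level, name and rank.

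We bound the total length of the records in three groups.
\begin{itemize}
\item Level $J$ has $\Oh(n/M)$ nodes, as this bounds the number of $J$-aligned rectangles inside $T$ with height less than $A$ and width less than $B$. They take $\Oh((n\log n)/M)$ bits.
\item Consider a node on level $0<J$ whose parent has count at most $M^2$. Its nearest marked proper ancestor is either this parent or the parent of an unmarked node, so it also has count at most $M^2$. These nodes take $\Oh(|\F|\log M)$ bits.
\item Every other marked node is on a level $j<J$ and has a parent $Z$ with $\cnt(Z)>M^2$. By property~1, $Z$ is marked too. We have $\log M+\log\cnt(Z)=\Oh(\Delta(Z))$ and $\Delta(Z)\ge1$. Since a position is stored only if $\log n\le x_j$, either kind of record takes $\Oh(x_j\Delta(Z))$ bits.
\end{itemize}
By property~3 and~\eqref{eq:excess}, the expected total for the last group is
\[
\sum_{j<J}\Oh\bigl(\rho_j^3\,x_j\,\mathbb E[D_{j+1}]\bigr)
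=\sum_{j<J}\Oh\Bigl((\tau rx_j)^{1/2}\cdot x_j\cdot\frac{E}{rx_j^2}\Bigr)
=\Oh\bigl(\sqrt{\tau}\,E/\sqrt r\bigr).
\]
We fix offsets for which the total is at most twice this bound.

\paragraph{Answering a query.}
We start at $R$ on level $0$ and maintain the level and rank of the current node, together with the offsets of its sides relative to $R$. The current node is contained in $R$, so we can compute its name and retrieve its record in constant time. After $\Oh(t(B))$ steps we reach a stored position, and subtracting the offsets gives the position of $R$. This proves Lemma~\ref{lem:locate}.

\section{Index for Frequent Patterns}\label{sec:frequent}

In this section we prove Lemma~\ref{lem:frequent}. We cover the occurrences of frequent patterns by few rectangles, find a copy of each of these rectangles near a sparse sample of the text, and index only the sample.

\paragraph{Setup.}
Fix a width $w\le\min\{H,W\}$, and let $B$ be the power of two with $B/2\le w<B$. In a given strip of width $w$, let $[u,d]$ be the rectangle formed by rows $u,\dots,d$. We call it \emph{frequent} if its height is at least $w$ and its count is at least $B^{1.4}$. A row is \emph{active} if it is the top row of a frequent rectangle. For an active row $u$, let $d(u)$ be the last row with $\cnt([u,d(u)])\ge B^{1.2}$. The function $d$ is non-decreasing.

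Going down the strip, we select some of the rectangles $[u,d(u)]$ and call them \emph{links}. The first link starts in the first active row. After a link that starts in row $u$, the next one starts in the first active row $u'>u$ such that
\begin{itemize}
\item $u'\ge u+B^2$, or
\item some frequent rectangle $[u',d']$ has $d'>d(u)$.
\end{itemize}
The \emph{range} of the link consists of those of its rows that are above both row $u+B^2$ and the start of the next link. The ranges are disjoint, and every frequent rectangle is contained in a link whose range includes its top row. Every link is tall and lies inside $T$, so it has a class $(A,B)$.

\begin{lemma}\label{lem:links}
The sum of $\log A+\log\cnt(X)$ over all links $X$ of all widths, where $(A,B)$ is the class of $X$, is $\Oh(n\log n)$.
\end{lemma}
\begin{proof}
Call a link starting in row $u$ \emph{regular} if the next link exists and starts in a row $u'<u+B^2$. A strip has at most $H/B^2+1$ other links. Over all strips and widths these number at most $\sum_w(n/w^2+W)=\Oh(n)$, and each contributes $\Oh(\log n)$.

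For a regular link, there is $d'>d(u)$ such that $[u',d']$ is frequent, while $\cnt([u,d'])<B^{1.2}$. So in class $(B,B)$, the rows $u,\dots,u'-1$ of the strip have total weight at least $0.2\log B$. These sets of rows are disjoint for different links of a strip. By Lemma~\ref{lem:weights}, the widths in $[B/2,B)$ have $\Oh(E(B,B)/\log B)$ regular links in total. Those with $A<4B^2$ therefore contribute $\Oh(E(B,B))$ to the sum of $\log A$.

If $A\ge4B^2$, then $[u',d']$ has height at least $A/2-B^2\ge A/4$, and we can use the weights of class $(A,B)$ instead. Such a class has $\Oh(E(A,B)/r)$ regular links. Since $A\le r^2$, they contribute $\Oh(E(A,B)/\sqrt r)$.

Finally, for a regular link $X$, the value $\log\cnt(X)$ is at most $1.2\log B$ plus the weight of row $d(u)+1$ in class $(B,B)$. These rows are distinct for different regular links of a strip, because $d(u')\ge d'>d(u)$. So the widths in $[B/2,B)$ contribute $\Oh(E(B,B))$ to the sum of $\log\cnt(X)$. We conclude by~\eqref{eq:budget}.
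\end{proof}

\paragraph{Hosts and sources.}
For each class, we apply Lemma~\ref{lem:locate} to the inclusion-maximal links of this class. This is allowed, since adding a row at the bottom of a link brings its count below $B^{1.2}\le M$. By Lemma~\ref{lem:links}, these structures take $\Oh(\tau n\log n)$ bits in total. For each link $X$ we fix a \emph{host} $\hat X\supseteq X$ among the maximal links of its class. Then $B^{1.2}\le\cnt(\hat X)\le\cnt(X)$. Each occurrence of the content of $\hat X$ contains a corresponding translate of $X$, which we call a \emph{copy} of $X$.

Let $\lambda$ be the number of rows in the range of $X$. Let $\pi$ be the minimum of $\lambda$ and the smallest period of the content of $X$, read as a sequence of rows. The \emph{head} of a copy consists of its first $\pi$ rows. Two copies in the same strip are at least $\pi$ rows apart, so their heads are disjoint.

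An \emph{anchor} consists of a strip of width $w$, an integer $i\ge0$ with $2^i\le B^2$, and a row of $T$ whose number is divisible by $2^i$. If $2^i\le\pi<2^{i+1}$, then the head of each copy contains a row divisible by $2^i$. The first such row, together with the strip and $i$, is the anchor of the copy. Different copies of $X$ have different anchors.

Sample each anchor independently with probability $B^{-1.1}$. The \emph{source} of $X$ is any copy with a sampled anchor or, if there is none, $X$ itself. The latter happens with probability at most $\exp(-B^{0.1})$. We assign $X$ to the anchor of its source. A \emph{hub} is a pair of an anchor and a row $v$ such that $v$ is in the head of the source of some link assigned to this anchor.

For each $i$ there are at most $n/2^i$ anchors, and each has at most $2^{i+2}$ hubs. A link that is assigned to an unsampled anchor creates at most $\lambda$ hubs, and the values $\lambda$ sum to at most $n$. Hence the expected number of hubs for width $w$ is
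\[
\Oh\bigl(nB^{-1.1}\log B+n\exp(-B^{0.1})\bigr).
\]
This sums to $\Oh(n)$ over all widths. We fix a sample with $\Oh(n)$ hubs in total.

\paragraph{Preprocessing.}
The record of a link $X$ contains its height, $\lambda$, $\pi$, the offset of its source from the anchor, the offsets of the sides of $\hat X$ relative to $X$, and the rank of $\hat X$. It takes $\Oh(\log A+\log\cnt(X))$ bits, so by Lemma~\ref{lem:links} all records fit in $\Oh(n)$ words.

For each anchor, we store the records of its links in two arrays. One is sorted by increasing first row of the head of the source, and the other by decreasing last row. All these heads contain the row of the anchor. So, for a hub with row $v$, the links whose source has $v$ in its head form a prefix of one of the arrays. We call them the links of the hub, and we store the location of this prefix with the hub. We concatenate all arrays for width $w$ and support range maximum queries on the bottom rows of the sources.

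The \emph{string} of the hub is the content of its strip, read row by row, from row $v$ to the lowest bottom row among the sources of its links. We store the strings of all hubs for width $w$ in a compacted trie. The total space is $\Oh(n\tau)$.

\paragraph{Answering a query.}
We read $P$ row by row and list the hubs for width $w$ whose strings begin with it. For each such hub, with row $v$, we list its links whose sources reach row $v+h-1$. There is at least one, by the definition of the string of a hub. In this way we find, each exactly once, all pairs $(X,o)$ such that $0\le o<\pi$ and $P$ occurs inside the link $X$, starting $o$ rows below its top.

For each pair, the source and the record identify an occurrence in $T$ of the content of $\hat X$. This gives access to the names required by Lemma~\ref{lem:locate}. We thus obtain the position of $\hat X$, and so of $X$, in $\Oh(t(B))=\Oh(t(m))$ time. We then report an occurrence at each of the offsets $o,o+\pi,o+2\pi,\dots$ that is smaller than $\lambda$ and at which $P$ fits inside $X$. Every pair yields at least one occurrence, which gives the claimed time.

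Either $\pi=\lambda$, or $\pi$ is a period of $X$. Hence we report precisely the occurrences that lie inside a link and start in its range, and each is reported once. If $\cnt(P)\ge B^{1.4}$, then every occurrence is a frequent rectangle and is therefore reported. This proves Lemma~\ref{lem:frequent}.

\section{Index for Rare Patterns}\label{sec:rare}

In this section we prove Lemma~\ref{lem:rare}. We fix a class $(A,B)$ with $A\ge8$, and consider only strips with widths in $[B/2,B)$.

\paragraph{Setup.}
The query needs to compare counts with thresholds. For this we use the idea behind z-fast tries~\cite{BBPV}.

\begin{lemma}\label{lem:test}
For any $K>1$, there is a structure of $\Oh(1+nB\log M/K)$ words that decides in $\Oh(\log M)$ time whether $\cnt(P[u\dd d])\ge K$, for any pattern $P$ of class $(A,B)$ that occurs in $T$.
\end{lemma}
\begin{proof}
For each width, the contents with height less than $A$ and count at least $K$, read as sequences of rows, form a trie. Different leaves occur at disjoint sets of positions, so there are at most $n/K$ leaves. Split the non-root nodes into downward paths, each ending in a leaf. For each path and each $i\le\log A$, take the first node of the path whose depth is divisible by $2^i$, if there is one. Store its name in a dictionary, together with an occurrence of the leaf of the path.

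Let $S=P[u\dd d]$ have $\ell$ rows. For each $i$, look up the prefix of $S$ with $2^i\lfloor\ell/2^i\rfloor$ rows. For each leaf found, test with names whether $S$ is a prefix of this leaf. If some test succeeds, then $\cnt(S)\ge K$.

Conversely, suppose that $S$ is a node on a path whose first node has depth $\ell_0$. Take the largest $i$ for which $[\ell_0,\ell]$ contains a multiple of $2^i$. This multiple is unique. It is therefore both the first one on the path and equal to $2^i\lfloor\ell/2^i\rfloor$, so the corresponding test succeeds.
\end{proof}

\noindent We use the lemma with $K=M^{0.8}$ and $K=M^{0.9}$. As $B\le\sqrt M$, this takes $\Oh(n)$ words over all classes.

\paragraph{Preprocessing.}
Let $g=\lceil M^{0.6}\rceil$. In each strip, give a row of weight $\omega$ the \emph{mass} $\omega/(0.1\log M)+1/g$. The row is a \emph{cut} if the integer part of the prefix sum of masses increases at this row. Any $g$ consecutive rows contain a cut, and so do any consecutive rows of total weight at least $0.1\log M$. By Lemma~\ref{lem:weights}, the number of cuts in all strips is
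\begin{equation}\label{eq:cuts}
\Oh\bigl(E(A,B)/(r\log M)+n/M^{0.1}\bigr).
\end{equation}

The \emph{gap} of a cut is the distance to the next cut in its strip, or $g$ for the last cut. The \emph{window} of a cut in row $z$ is the shortest rectangle $[z,d]$ of the strip with count less than $M^{0.8}$. We keep only the windows that lie inside $T$ and have heights in $[A/4,A)$, and we apply Lemma~\ref{lem:locate} to the inclusion-minimal kept windows.

The record of a kept window consists of the gap of its cut, and the offsets and rank of a minimal kept window inside it. It takes $\Oh(\log M)$ bits. We group the records by the name of the window and sort each group by decreasing gap. A group has fewer than $M^{0.8}$ records. We store them using the second part of Lemma~\ref{lem:dict}, with keys consisting of a name and an index in the group. The set $U$ consists of the at most $nM^2$ pairs of an index up to $M$ and the name of a rectangle inside $T$ with height less than $A$ and width less than $B$. By~\eqref{eq:budget} and~\eqref{eq:cuts}, the space over all classes is $\Oh(\tau n\log n)$ bits.

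\paragraph{Answering a query.}
Let $1\le\cnt(P)<M^{0.7}$. If $\cnt(P[u\dd h])<M^{0.8}$, let $d(u)$ be the least $d\ge u$ with $\cnt(P[u\dd d])<M^{0.8}$. Let $u^*$ be the largest $u\le\min\{g,d(1)\}$ such that
\[
\cnt(P[u\dd h])<M^{0.8}\qquad\text{and}\qquad\cnt(P[u\dd d(1)])<M^{0.9}.
\]
It exists, since $u=1$ qualifies. We compute $u^*$ and $d(1),\dots,d(u^*)$ by binary search with Lemma~\ref{lem:test}, in $\Oh(g\log^2M)=\Oh(m)$ time. Let $Q=P[u^*\dd d(1)]$, so that $\cnt(Q)<M^{0.9}$. If $Q$ has at most $A/4\le h/2$ rows, we return it.

Otherwise, for each $u\le u^*$, we scan the group of the name of $P[u\dd d(u)]$ for as long as the gap exceeds $u^*-u$. For each scanned record, we locate its minimal window by Lemma~\ref{lem:locate}, taking the required names from $P$. This gives the position of the cut, and we return the position $u-1$ rows above it.

We first check that every occurrence of $P$ is returned. Since $Q$ has more than $A/4\geq 2$ rows, we have $u^*<d(1)$. By the maximality of $u^*$, at least one of the following holds:
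\begin{itemize}
\item $u^*=g$;
\item $\cnt(P[u^*+1\dd h])\ge M^{0.8}$, whereas $\cnt(P[1\dd h])<M^{0.7}$;
\item $\cnt(P[u^*+1\dd d(1)])\ge M^{0.9}$, whereas $\cnt(P[1\dd d(1)])<M^{0.8}$.
\end{itemize}
The arrays starting in row $u^*+1$ have height at least $A/4$. So in the last two cases, the first $u^*$ rows of any occurrence of $P$ have total weight at least $0.1\log M$. In all three cases these rows contain a cut. Let the last such cut be in row $u$ of the occurrence. Its gap exceeds $u^*-u$, and its window has content $P[u\dd d(u)]$. Since $d(u)\ge d(1)$, this content includes $Q$, so the window has been kept. Hence its record is scanned.

It remains to count the scanned records. Suppose that a record of a cut in row $z$ is scanned for the value $u$. Then $Q$ occurs in the same strip in row $v=z+u^*-u$. The gap exceeds $u^*-u$, so $z$ is the last cut at or above row $v$. This occurrence of $Q$ therefore determines both $z$ and $u$. It follows that we scan at most $\cnt(Q)<M^{0.9}$ records and return distinct positions. The time is $\Oh(g+M^{0.9}\log M)=\Oh(m)$. This proves Lemma~\ref{lem:rare}.

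\section{Lower Bound for Pointer Machines}\label{sec:lower}

As in~\cite{Chazelle}, a pointer machine index is a directed graph with out-degrees at most two and a distinguished root. Its size is the number of nodes, and each node may be labelled with one cell of the text. A query explores the graph by following edges from the root, and its time is the number of visited nodes. For every occurrence of the pattern, it has to visit a node labelled with some cell of this occurrence. All other computation is free.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $s\ge1$, and let $q$ be a prime with $(s+2)^2\le q\le2(s+2)^2$. For each polynomial $f$ of degree at most $s$ over $\mathbb F_q$, we create a $(2s+1)\times(2s+1)$ \emph{block}. Its centre holds a special character $\star$. The other $4s$ cells of its middle row and middle column hold the values of $f$ at $4s$ fixed distinct points. The remaining cells are blank. The text consists of all blocks placed side by side, so $n=q^{s+1}(2s+1)^2$ and $s=\Theta(\log n/\log\log n)$.

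Consider the rectangles that extend from the centre of a block by $a_1,a_2,a_3,a_4\ge0$ cells in the four directions, where $a_1+a_2+a_3+a_4=s$. Their contents give $\binom{s+3}{3}q^s$ patterns, each of size at most $q$. A pattern prescribes $s$ values of $f$, so it occurs exactly $q$ times, in $q$ different blocks. Two different patterns either contradict each other or together prescribe at least $s+1$ values. Hence at most one block contains both.

The query for one of these patterns explores a binary tree with at most $Cq$ nodes, for an integer $C=\Oh(\alpha)$. Mark $q$ of its nodes, one for each occurrence. By repeatedly cutting off a minimal subtree with at least $4C$ nodes, we split the tree into at most $q/4+1\le q/2$ connected pieces, each with fewer than $8C$ nodes. So at least $q/2$ pairs of marked nodes lie in a common piece.

The two nodes of such a pair are labelled with cells of two different blocks that contain the pattern, so no pair is counted for two patterns. Both nodes can be reached from a common node in fewer than $8C$ steps, and a graph of size $S$ has at most $S\cdot2^{\Oh(C)}$ such pairs. Therefore
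\[
S\cdot2^{\Oh(\alpha)}\ge\frac12\binom{s+3}{3}q^{s+1}=\Omega(ns).\qedhere
\]
\end{proof}

\section{Construction Time}

Every object in the index of Theorem~\ref{thm:main} is defined through the counts and ranks of the $\Oh(n^2)$ rectangles inside $T$, and can be computed directly from its definition in polynomial time. Besides the standard tools, we make four kinds of random choices: the fingerprints, the hash functions of Lemma~\ref{lem:dict}, the offsets of the grids, and the sampled anchors. By Markov's inequality, each choice has the required property with probability at least $1/2$, and this can be tested in polynomial time. Repeating failed choices, we build the index in expected polynomial time. We leave open whether it can be built in $\tilde{\Oh}(n)$ time.

\begin{thebibliography}{99}

\bibitem{AN} P.~Afshani and J.~S. Nielsen. Data structure lower bounds for document indexing problems. In \emph{ICALP}, 2016.

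\bibitem{ABR} S.~Alstrup, G.~S. Brodal, and T.~Rauhe. New data structures for orthogonal range searching. In \emph{FOCS}, 2000.

\bibitem{Baker} T.~P. Baker. A technique for extending rapid exact-match string matching to arrays of more than one dimension. \emph{SIAM J. Comput.}, 7(4), 1978.

\bibitem{Bals} B.~Bals, P.~Charalampopoulos, O.~Lachish, S.~P. Pissis, and H.~Verbeek. Text indexing: From reporting to counting. arXiv:2607.24043, 2026.

\bibitem{BBPV} D.~Belazzougui, P.~Boldi, R.~Pagh, and S.~Vigna. Monotone minimal perfect hashing: Searching a sorted table with $O(1)$ accesses. In \emph{SODA}, 2009.

\bibitem{Bird} R.~S. Bird. Two dimensional pattern matching. \emph{Inf. Process. Lett.}, 6(5), 1977.

\bibitem{CLP} T.~M. Chan, K.~G. Larsen, and M.~P\u{a}tra\c{s}cu. Orthogonal range searching on the RAM, revisited. In \emph{SoCG}, 2011.

\bibitem{Chazelle} B.~Chazelle. Lower bounds for orthogonal range searching: I. The reporting case. \emph{J. ACM}, 37(2), 1990.

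\bibitem{Chung} K.~L. Chung. A note on the ergodic theorem of information theory. \emph{Ann. Math. Statist.}, 32(2), 1961.

\bibitem{Clark} D.~Clark. \emph{Compact Pat Trees}. PhD thesis, University of Waterloo, 1996.

\bibitem{FH} J.~Fischer and V.~Heun. Space-efficient preprocessing schemes for range minimum queries on static arrays. \emph{SIAM J. Comput.}, 40(2), 2011.

\bibitem{FKS} M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi. Storing a sparse table with $O(1)$ worst case access time. \emph{J. ACM}, 31(3), 1984.

\bibitem{GG} P.~Gawrychowski and A.~G\'orkiewicz. Better indexing for rectangular pattern matching. In \emph{ESA}, LIPIcs 351, 33:1--33:7, 2025. Also arXiv:2508.17365.

\bibitem{Gia93} R.~Giancarlo. An index data structure for matrices, with applications to fast two-dimensional pattern matching. In \emph{WADS}, 1993.

\bibitem{Gia95} R.~Giancarlo. A generalization of the suffix tree to square matrices, with applications. \emph{SIAM J. Comput.}, 24(3), 1995.

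\bibitem{GV} R.~Grossi and J.~S. Vitter. Compressed suffix arrays and suffix trees with applications to text indexing and string matching. \emph{SIAM J. Comput.}, 35(2), 2005.

\bibitem{HT} T.~Hagerup and T.~Tholey. Efficient minimal perfect hashing in nearly minimal space. In \emph{STACS}, 2001.

\bibitem{KU} J.~K\"arkk\"ainen and E.~Ukkonen. Lempel--Ziv parsing and sublinear-size index structures for string matching. In \emph{South American Workshop on String Processing}, 1996.

\bibitem{KR} R.~M. Karp and M.~O. Rabin. Efficient randomized pattern-matching algorithms. \emph{IBM J. Res. Dev.}, 31(2), 1987.

\bibitem{KPZ} S.~Kuruppu, S.~J. Puglisi, and J.~Zobel. Relative Lempel--Ziv compression of genomes for large-scale storage and retrieval. In \emph{SPIRE}, 2010.

\bibitem{Muthu} S.~Muthukrishnan. Efficient algorithms for document retrieval problems. In \emph{SODA}, 2002.

\bibitem{Weiner} P.~Weiner. Linear pattern matching algorithms. In \emph{Symposium on Switching and Automata Theory}, 1973.

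\end{thebibliography}

\end{document}
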